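\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\NN{\mathbb{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cD{\mathcal{D}}
\def\fa{\mathfrak{a}}
\def\fd{\mathfrak{d}}
\def\fe{\mathfrak{e}}
\def\fm{\mathfrak{m}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\abr}[1]{\left\langle #1 \right\rangle}

\begin{document}
\title{Explicit Salem Sets from Primes\\ and from Dense Sets of Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the real numbers that are $\tau$-well-approximable by quotients of two primes form a Salem set of dimension $2/(1+\tau)$. The analogous result holds in $\RR^d$ for the primes of any number field of degree $d$. More generally, Kaufman's theorem survives when the approximating fractions are confined to an arbitrary set of positive local density, either among all fractions or among the prime fractions. For the rationals, we determine exactly how fast the density may decay. Fourier dimension is defined throughout by measures that give the set full mass.
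\end{abstract}

\section{Introduction}

\subsection{Basic Notation}

We write $|x|$ for the maximum norm on $\RR^d$, $\abr{x,y}$ for the standard inner product, and $e(u)=e^{2\pi i u}$. A cube is a closed axis-parallel cube, and $|I|$ is the volume of the cube $I$. The cardinality of $A$ is $\#A$. The notation $X \lesssim Y$ means that $X/Y$ is bounded above by a constant. The class of non-negative, smooth, compactly supported functions on $\RR^d$ is denoted by $\cD$.

For a finite measure or integrable function $\mu$ on $\RR^d$, and for $t \geq 0$, put
$$
\widehat{\mu}(\xi)=\int e(-\abr{\xi,x})\,d\mu(x),
\qquad
\|\mu\|_t=\sup_{\xi\in\RR^d}(1+|\xi|)^{t/2}|\widehat{\mu}(\xi)|.
$$

\subsection{Background}

Following Ekstr\"om, Persson, and Schmeling \cite{EPS}, we define the Fourier dimension of a Borel set $E\subseteq\RR^d$ by
$$
\dim_F E=\sup\{t\in[0,d] : \|\mu\|_t<\infty \text{ for some probability measure $\mu$ with } \mu(E)=1\}.
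$$
It never exceeds the Hausdorff dimension $\dim_H E$, and $E$ is a Salem set when the two agree. Some authors, including those of \cite{Ham17} and \cite{Mattila}, also require $\mu$ to have compact support inside $E$. That requirement can lower the dimension, and we return to it in Section \ref{sec-compact}.

Random Salem sets are plentiful \cite{Salem}, \cite{Kahane}. The basic non-random example is due to Kaufman \cite{Kaufman}. He proved that, for $\tau>1$, the set
$$
\{x\in\RR : |x-a/q|\leq q^{-1-\tau}\text{ for infinitely many }(a,q)\in\ZZ\times\NN\}
$$
is a Salem set of dimension $2/(1+\tau)$; see also \cite{Bluhm}. Hambrook \cite{Ham17} carried this to $\RR^2$ by using Gaussian integers. Fraser and Hambrook \cite{FH} reached every $\RR^d$ by using number fields. Deterministic Salem sets of Moran type were found recently by Lai, Shi, and Xie \cite{LSX} and by Fu, Wang, and Zhu \cite{FWZ}.

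The \emph{denominators} in Kaufman's theorem can be restricted very freely. Prime denominators already appear in \cite{Kaufman} and \cite{Ham17}. Hambrook \cite{Ham19} and Cai and Hambrook \cite{CH} treated general sets of denominators and general approximation functions. Tan and Zhou \cite{TZ} studied the Duffin--Schaeffer setting, and He, Li, and Wang \cite{HLW} studied exact approximation.

The \emph{numerators} are a different matter. Kaufman's method rests on the vanishing of the complete sum $\sum_{a \bmod q} e(\ell a/q)$ when $q \nmid \ell$. As far as we know, the only restrictions on numerators that have been handled without loss of dimension are coprimality and congruence conditions.

For Lebesgue measure and Hausdorff dimension, far more is known. Harman \cite{Harman88}, \cite[Chapters 6 and 10]{Harman} developed the metric theory of approximation by quotients of two primes. The theory of ubiquitous systems \cite{BDV} and the mass transference principle \cite{BV} compute Hausdorff dimensions from little more than the local density of the approximating points.

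A direct adaptation of Kaufman's proof to quotients of primes would need square-root cancellation in the double sum
$$
\sum_{q}\sum_{p} e(\ell p/q)
$$
over primes of size $M$, uniformly for $\ell$ as large as $M^{1+\tau}$. Square-root cancellation in every inner sum would not be enough. For an arbitrary dense set of fractions, the corresponding estimate is false. We show that no such estimate is needed.

\subsection{Statement of Results}

Let $K$ be a number field of degree $d$ with ring of integers $\cO$. An integral basis identifies $\cO$ with $\ZZ^d$ and $K\otimes\RR$ with $\RR^d$. Let $\cP\subseteq\cO$ be the set of prime elements, that is, generators of non-zero prime ideals. For a set $A$ of pairs $(a,q)\in\cO\times\cO$ with $q\neq0$, and for $\tau\geq1$, define
$$
E(A,\tau)=\{x\in\RR^d : |x-a/q|\leq |q|^{-1-\tau}\text{ for infinitely many }(a,q)\in A\}.
$$

\begin{thm}\label{thm-primes}
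The set $E=E(\cP\times\cP,\tau)$ is a Salem set of dimension $2d/(1+\tau)$. More precisely, every ball in $\RR^d$ contains the support of a probability measure $\mu$ such that $\mu(E)=1$ and, for every $\epsilon>0$,
$$
|\widehat{\mu}(\xi)|\lesssim_\epsilon (1+|\xi|)^{-d/(1+\tau)+\epsilon}\qquad\forall \xi\in\RR^d.
$$
\end{thm}

The case $K=\QQ$ is Harman's set. The case $K=\QQ(i)$ is the set of points of $\RR^2$ that are well approximable by quotients of two Gaussian primes.

Theorem \ref{thm-primes} is an instance of a result in which the fractions need have no structure at all. For $\cR\subseteq\cO$, put $\cR(M)=\#\{a\in \cR:|a|\leq M\}$. We call a set $A\subseteq\cR\times\cQ$ \emph{locally dense} in $\cR\times\cQ$ if there is a $\kappa>0$ such that, for every cube $I$,
\begin{equation}\label{dense}
\limsup_{M\to\infty}\frac{\#\{(a,q)\in A : |q|\leq M,\ a/q\in I\}}{\cR(M)\,\cQ(M)}\geq\kappa|I|.
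\end{equation}

\begin{thm}\label{thm-dense}
Let $\cR$ be either $\cO$ or $\cP$. Let $\cQ\subseteq\cO\setminus\{0\}$ satisfy $\cQ(M)=M^{d-o(1)}$. If $A$ is locally dense in $\cR\times\cQ$, then the conclusions of Theorem \ref{thm-primes} hold for $E=E(A,\tau)$. They also hold for any countable intersection of images of such sets, with the same $d$ and $\tau$, under invertible affine maps.
\end{thm}

For example, when $K=\QQ$ one may require $a$ and $q$ to be squarefree, or to have the same number of prime factors modulo $2$. No Fourier uniformity of $A$ is assumed.

Prime numerators are also compatible with arbitrary approximation functions.

\begin{thm}\label{thm-psi}
Let $K=\QQ$, and let $\Psi:\NN\to[0,\infty)$ satisfy $\sum_q q\Psi(q)<\infty$. Put $\alpha(\Psi)=\inf\{u>0:\sum_q\Psi(q)^u<\infty\}$. Then
$$
\dim_F\{x\in\RR : |x-p/q|<\Psi(q)\text{ for infinitely many }(p,q)\in\cP\times\NN\}=2\alpha(\Psi).
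$$
\end{thm}

This is the value that Cai and Hambrook \cite{CH} obtained for unrestricted numerators.

Next we let the density tend to zero. Take $K=\QQ$, and let $\delta:[2,\infty)\to(0,1]$ be non-increasing. Call $A\subseteq\ZZ\times\NN$ \emph{$\delta$-dense} if there are $c,\eta>0$ such that
$$
\#\{(a,q)\in A : q\leq M,\ a/q\in I\}\geq c\,\delta(M)|I|M^2
$$
for all large $M$ and all intervals $I$ of length at least $M^{-\eta}$.

\begin{thm}\label{thm-test}
If
\begin{equation}\label{test}
\int_2^\infty\frac{\delta(M)}{M\ln M}\,dM=\infty,
\end{equation}
then the conclusions of Theorem \ref{thm-primes} hold for $E(A,\tau)$ whenever $A$ is $\delta$-dense. If the integral converges, then there is a $\delta$-dense set $A$ with $\dim_F E(A,\tau)=0$ for every $\tau\geq1$.
\end{thm}

Thus density $(\ln\ln M)^{-1}$ forces the Salem property, while density $(\ln\ln M)^{-2}$ does not even force positive Fourier dimension. The prime fractions have density about $(\ln M)^{-2}$. So Theorem \ref{thm-primes} is not a consequence of their density, and its proof uses a sieve.

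All four theorems come from one principle. Call an open set $U\subseteq\RR^d$ \emph{$t$-thick} if there is a $\kappa>0$ with the following property. For every $\chi\in\cD$ and every $\beta>0$, there is a $\widetilde\chi\in\cD$ such that
$$
\supp\widetilde\chi\subseteq\supp\chi,
\qquad
\|\widetilde\chi-\chi\|_t\leq\beta,
\qquad
\int_U\widetilde\chi\geq\kappa\int\chi.
$$
A change of variables shows that invertible affine maps preserve $t$-thickness.

\begin{thm}\label{thm-thick}
Let $0<s\leq d$. Let $U_1,U_2,\ldots$ be open sets, each of which is $t$-thick for all $0<t<s$. Then every ball contains the support of a probability measure $\mu$ such that $\mu(\bigcap_k U_k)=1$ and $\|\mu\|_t<\infty$ for all $t<s$.
\end{thm}

The point is that $\kappa$ may be small. We never estimate the Fourier transform of a measure living on the fractions in $A$. Instead we place those fractions inside a larger weighted family, built from complete lattices, in which they carry a fixed proportion of the weight. We keep that proportion and treat the remainder again at a finer scale. The discarded fractions cancel whatever Fourier bias $A$ may have, and their total mass tends to zero.

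Several ingredients are borrowed. The recursive construction of $\mu$ and the use of the divisor bound come from \cite{Kaufman}, \cite{Ham17}, and \cite{FH}. Replacing the primes by a Selberg sieve majorant is an idea familiar from the work of Ramar\'e \cite{Ramare} and of Green and Tao \cite{GT}. Theorem \ref{thm-thick} is a Fourier counterpart of Falconer's theory of sets with large intersection \cite{Falconer}.

The method has two limitations. First, $\mu$ gives $E$ full mass but is not compactly supported inside $E$. This cannot be avoided in Theorem \ref{thm-dense}, and we do not know whether it can be avoided in Theorem \ref{thm-primes}. Second, the method applies to conditions imposed at a sparse sequence of scales. It does not address the open question of whether the badly approximable numbers form a Salem set.

Sections \ref{sec-nu} and \ref{sec-G} give a criterion for thickness. Theorem \ref{thm-thick} is proved in Sections \ref{sec-rec} and \ref{sec-mu}. Theorems \ref{thm-primes}, \ref{thm-dense}, and \ref{thm-psi} are deduced in Section \ref{sec-deduce}, and Theorem \ref{thm-test} is proved in Section \ref{sec-test}.

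\section{The Majorant $\nu$}\label{sec-nu}

Implied constants may depend on $K$ and its basis. We write $N$ for the norm of an element or an ideal. Note that $|xy|\lesssim|x||y|$ and $|N(x)|\lesssim|x|^d$ on $\RR^d$.

We use two classical facts about non-zero ideals of $\cO$. The number of ideals of norm at most $X$ is comparable to $X$. An ideal $\fa$ has $O_\epsilon(N(\fa)^\epsilon)$ divisors.

We also use the prime element theorem of Mitsui \cite{Mitsui}; see \cite{Kai} for a modern account covering convex bodies. It gives a constant $c_K>0$ such that, for every cube $I$,
\begin{equation}\label{pnt}
\#(\cP\cap MI)\sim c_K|I|\frac{M^d}{\ln M}\qquad\text{as }M\to\infty.
\end{equation}
For $K=\QQ$ this is the prime number theorem.

\begin{lemma}\label{lem-div}
Let $M\geq2$. A non-zero ideal has $O((\ln M)^d)$ generators $q$ with $|q|\leq M$. Consequently, for non-zero $b\in\cO$ and $\epsilon>0$,
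$$
\#\{q\in\cO : q\mid b,\ |q|\leq M\}\lesssim_\epsilon (M|b|)^\epsilon.
$$
\end{lemma}

\begin{proof}
Every conjugate of such a generator $q$ has modulus $\lesssim M$. Since $|N(q)|\geq1$, every conjugate also has modulus $\gtrsim M^{1-d}$. So the logarithmic embedding sends these generators into a ball of radius $O(\ln M)$. Their images lie in one coset of the unit lattice, and the embedding is boundedly many-to-one. This proves the first claim. The second follows from the first and the divisor bound for ideals.
\end{proof}

\begin{lemma}\label{lem-nu}
Let $\cR$ be $\cO$ or $\cP$, and let $0<\epsilon<1$. For every large $M$ there is a non-negative function
$$
\nu=\sum_{N(\fm)\leq M^\epsilon}c_\fm 1_\fm
$$
on $\cO$, the sum being over non-zero ideals, such that
\begin{equation}\label{nu-1}
\sum_\fm|c_\fm|\leq M^\epsilon,
\qquad
\overline{\nu}:=\sum_\fm\frac{c_\fm}{N(\fm)}\lesssim_\epsilon\frac{\cR(M)}{M^d},
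\end{equation}
and $\nu(a)=1$ for all $a\in\cR$ with $|N(a)|>M^\epsilon$.
\end{lemma}

\begin{proof}
If $\cR=\cO$, take $\nu=1$. If $\cR=\cP$, we use Selberg's weights. Let $\mu_K$ and $\varphi_K$ be the M\"obius and Euler functions on ideals. Put $Y=M^{\epsilon/5}$ and
$$
H=\sum_{N(\fe)\leq Y}\frac{\mu_K(\fe)^2}{\varphi_K(\fe)}
\geq\sum_{N(\fa)\leq Y}\frac1{N(\fa)}\gtrsim\ln Y.
$$
The first inequality comes from grouping the ideals $\fa$ according to their radicals. Set $y_\fe=\mu_K(\fe)/(H\varphi_K(\fe))$ when $N(\fe)\leq Y$, and $y_\fe=0$ otherwise. Define
$$
\lambda_\fd=N(\fd)\sum_{\fe:\ \fd\mid\fe}\mu_K(\fe/\fd)\,y_\fe,
\qquad
\nu(a)=\Big(\sum_{\fd:\ a\in\fd}\lambda_\fd\Big)^2.
$$
Then $\lambda_\cO=1$, and $\lambda_\fd=0$ when $N(\fd)>Y$. Hence $\nu(a)=1$ for every prime element with $|N(a)|>Y$.

Since $\sum|y_\fe|=1$, we have $|\lambda_\fd|\leq Y$. Expanding the square therefore gives ideals $\fm=\fd\cap\fd'$ of norm at most $Y^2$, with $\sum|c_\fm|\lesssim Y^4$.

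M\"obius inversion gives $\sum_{\fd:\,\fe\mid\fd}\lambda_\fd/N(\fd)=y_\fe$. Using $N(\fd+\fd')=\sum_{\fe\mid\fd+\fd'}\varphi_K(\fe)$, we get
$$
\overline\nu=\sum_{\fd,\fd'}\frac{\lambda_\fd\lambda_{\fd'}}{N(\fd)N(\fd')}N(\fd+\fd')
=\sum_\fe\varphi_K(\fe)y_\fe^2=\frac1H\lesssim\frac{1}{\epsilon\ln M}.
$$
Together with \eqref{pnt}, this proves \eqref{nu-1}.
\end{proof}

\section{The Function $G$}\label{sec-G}

Fix $\cR\in\{\cO,\cP\}$, $0<t\leq d$, and $0<\gamma\leq1$. Fix $\phi\in\cD$ with $\int\phi=1$ and support in $[-1,1]^d$, and put $\phi_r(x)=r^{-d}\phi(x/r)$. Implied constants in this section may depend on these choices.

A triple $(M,Q,r)$ is \emph{admissible} if
$$
Q\subseteq\{q\in\cO:0<|q|\leq M\},\qquad 0<r\leq 1/M,\qquad \#Q\geq M^\gamma r^{-t/2}.
$$
Consider an admissible triple with $M$ large. Let $\nu$ be given by Lemma \ref{lem-nu} with
$$
\epsilon=\frac{\gamma}{2(d+3+2d/t)}.
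$$
Define
$$
S(x)=\sum_{q\in Q}\sum_{a\in\cO}\nu(a)\,\phi_r(x-a/q),
\qquad
Z=\overline\nu\sum_{q\in Q}|N(q)|.
$$
By \eqref{nu-1}, there is a constant $C_0$, independent of the triple, such that
$$
Z\leq Z_0:=C_0\,\cR(M)\,\#Q.
$$
Put
\begin{equation}\label{def-G}
G=\frac{S}{Z_0}+\Big(1-\frac{Z}{Z_0}\Big).
\end{equation}
This function is smooth and non-negative. For $\chi\in\cD$, write
$$
\|\chi\|_*=\sup_\zeta(1+|\zeta|)^{2d+1}|\widehat\chi(\zeta)|.
$$

\begin{lemma}\label{lem-G}
For all $\chi\in\cD$, we have $\|\chi G-\chi\|_t\lesssim M^{-\gamma/2}\|\chi\|_*$.
\end{lemma}

\begin{proof}
The lattice $q^{-1}\fm$ has covolume $N(\fm)/|N(q)|$. Let $(q^{-1}\fm)^*$ be its dual with respect to $\abr{\cdot,\cdot}$. Poisson summation gives
\begin{equation}\label{poisson}
S(x)-Z=\sum_\fm c_\fm\sum_{\ell\neq0}b_\fm(\ell)\,\widehat\phi(r\ell)\,e(\abr{\ell,x}),
\qquad
b_\fm(\ell)=\sum_{\substack{q\in Q\\ \ell\in(q^{-1}\fm)^*}}\frac{|N(q)|}{N(\fm)}.
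\end{equation}
Since $q^{-1}\fm\supseteq N(\fm)\ZZ^d$, only frequencies $\ell\in N(\fm)^{-1}\ZZ^d$ occur.

We bound $b_\fm(\ell)$. Let $\ell\mapsto\ell^\sharp$ be the linear bijection of $\RR^d$ determined by $\abr{\ell,y}=\Tr(\ell^\sharp y)$. Let $\Delta$ be the absolute discriminant of $K$. Recall that if $\Tr(wy)\in\ZZ$ for all $y\in\cO$, then $\Delta w\in\cO$. If $\ell\in(q^{-1}\fm)^*$, this applies to $w=N(\fm)\ell^\sharp/q$. Hence $q$ divides $\Delta N(\fm)\ell^\sharp$, which is a non-zero element of $\cO$ of size $O(M|\ell|)$. Lemma \ref{lem-div} now gives
$$
b_\fm(\ell)\lesssim M^{d+\epsilon}(1+|\ell|)^\epsilon .
$$
Because $1+|\ell|\leq r^{-1}(1+r|\ell|)$ and $\widehat\phi$ decays rapidly, it follows that
\begin{equation}\label{coef}
(1+|\ell|)^{t/2}\,b_\fm(\ell)\,|\widehat\phi(r\ell)|\lesssim M^{d+\epsilon}r^{-t/2-\epsilon}.
\end{equation}

Multiply \eqref{poisson} by $\chi$ and take Fourier transforms. Use \eqref{coef} and the inequality $1+|\xi|\leq(1+|\ell|)(1+|\xi-\ell|)$. We obtain
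\begin{align*}
\|\chi(S-Z)\|_t
&\lesssim M^{d+\epsilon}r^{-t/2-\epsilon}\|\chi\|_*\sum_\fm|c_\fm|\,\sup_\xi\sum_{\ell\in N(\fm)^{-1}\ZZ^d}(1+|\xi-\ell|)^{-d-1}\\
&\lesssim M^{d+(d+2)\epsilon}r^{-t/2-\epsilon}\|\chi\|_*.
\end{align*}
Admissibility gives $Z_0\gtrsim M^{d-\epsilon+\gamma}r^{-t/2}$. It also gives $r^{-t/2}\leq\#Q\lesssim M^d$, so $r^{-\epsilon}\lesssim M^{2d\epsilon/t}$. Since $G-1=(S-Z)/Z_0$, we conclude that
$$
\|\chi G-\chi\|_t\lesssim M^{(d+3+2d/t)\epsilon-\gamma}\|\chi\|_*=M^{-\gamma/2}\|\chi\|_*. \qedhere
$$
\end{proof}

\begin{lemma}\label{lem-criterion}
Let $U$ be open and let $\kappa>0$. Suppose that, for every cube $I$, there are admissible triples with $M$ arbitrarily large for which at least $\kappa|I|\,\cR(M)\,\#Q$ pairs $(a,q)\in\cR\times Q$ satisfy
\begin{equation}\label{good}
a/q\in I\qquad\text{and}\qquad\{x:|x-a/q|\leq r\}\subseteq U.
\end{equation}
Then $U$ is $t$-thick.
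\end{lemma}

\begin{proof}
Let $\chi\in\cD$ be non-zero and let $\beta>0$. Choose disjoint cubes $I_1,\ldots,I_n$ such that the numbers $h_i=\min_{I_i}\chi$ are positive and
$$
\sum_i h_i|I_i|\geq\frac12\int\chi.
$$
Choose $\psi_i\in\cD$ with disjoint supports, with $\psi_i\leq1$, and with $\psi_i=1$ on $I_i$.

For each $i$, take a triple $(M,Q,r)$ supplied by the hypothesis for $I_i$. Let $G_i$ be the associated function \eqref{def-G}. By taking $M$ large, we can arrange three things.

First, $\|\chi\psi_iG_i-\chi\psi_i\|_t\leq\beta/n$, by Lemma \ref{lem-G}.

Second, $\chi\psi_i\geq h_i/2$ at all points within distance $r$ of $I_i$.

Third, at least $\frac12\kappa|I_i|\,\cR(M)\,\#Q$ of the pairs satisfying \eqref{good} have $\nu(a)=1$. Indeed, the numerators of these pairs satisfy $|a|\lesssim_{I_i} M$. By Lemma \ref{lem-div}, the number of such $a$ with $|N(a)|\leq M^\epsilon$ is $O(M^\epsilon(\ln M)^d)=o(\cR(M))$.

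Each pair in the third statement contributes at least $h_i/(2Z_0)$ to $\int_U\chi\psi_iG_i$. All other terms of $G_i$ are non-negative. Therefore
$$
\int_U\chi\psi_iG_i\geq\frac{\kappa\, h_i|I_i|}{4C_0}.
$$
Put $\widetilde\chi=\chi(1-\sum_i\psi_i)+\sum_i\chi\psi_iG_i$. Then $\widetilde\chi\in\cD$ is supported in $\supp\chi$, and
$$
\|\widetilde\chi-\chi\|_t\leq\beta,\qquad\int_U\widetilde\chi\geq\frac{\kappa}{8C_0}\int\chi. \qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{thm-thick}: A Lemma for Recursion}\label{sec-rec}

The next lemma upgrades a fixed proportion of the mass to almost all of it.

\begin{lemma}\label{lem-rec}
Let $U$ be $t$-thick, let $\chi\in\cD$, and let $\beta>0$. There are $\widetilde\chi,f\in\cD$ with $\supp\widetilde\chi\subseteq\supp\chi$, $\supp f\subseteq U$, and $f\leq1$, such that
$$
\|\widetilde\chi-\chi\|_t\leq\beta
\qquad\text{and}\qquad
\int(1-f)\widetilde\chi\leq\beta.
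$$
\end{lemma}

\begin{proof}
Let $\kappa\leq1$ be the constant in the definition of thickness. Choose $T\in\NN$ with $(1-\kappa/2)^T\int\chi\leq\beta/2$. Put $\rho_0=\chi$.

Suppose $\rho_j\in\cD$ has been defined. Thickness gives $\widetilde\rho_j\in\cD$, supported in $\supp\rho_j$, with
$$
\|\widetilde\rho_j-\rho_j\|_t\leq\frac{\beta}{2T},
\qquad
\int_U\widetilde\rho_j\geq\kappa\int\rho_j.
$$
Since $U$ is open, there is an $f_j\in\cD$ with $f_j\leq1$, $\supp f_j\subseteq U$, and $\int f_j\widetilde\rho_j\geq\frac\kappa2\int\rho_j$. Set
$$
\sigma_j=f_j\widetilde\rho_j,\qquad\rho_{j+1}=(1-f_j)\widetilde\rho_j.
$$
The integral of a function is its Fourier transform at $0$, so $\int\widetilde\rho_j\leq\int\rho_j+\beta/(2T)$. Hence
$$
\int\rho_{j+1}\leq\Big(1-\frac\kappa2\Big)\int\rho_j+\frac{\beta}{2T}.
$$
Iterating gives $\int\rho_T\leq\beta$.

Put $\widetilde\chi=\sigma_0+\cdots+\sigma_{T-1}+\rho_T$. Since $\sigma_j+\rho_{j+1}=\widetilde\rho_j$, we have
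$$
\widetilde\chi-\chi=\sum_{j=0}^{T-1}(\widetilde\rho_j-\rho_j),
$$
and so $\|\widetilde\chi-\chi\|_t\leq\beta$. Finally, choose $f$ equal to $1$ on the supports of $\sigma_0,\ldots,\sigma_{T-1}$, which are compact subsets of $U$. Then $\int(1-f)\widetilde\chi\leq\int\rho_T\leq\beta$.
\end{proof}

\section{Proof of Theorem \ref{thm-thick}: The Measure $\mu$}\label{sec-mu}

Let $V_1,V_2,\ldots$ be a list of the sets $U_k$ in which each one occurs infinitely often. Choose positive numbers $t_k$ increasing strictly to $s$. Choose $\chi_0\in\cD$ supported in the given ball, with $\int\chi_0=1$.

For $k=1,2,\ldots$, apply Lemma \ref{lem-rec} with $U=V_k$, $t=t_k$, $\chi=\chi_{k-1}$, and
$$
\beta=\beta_k:=2^{-k-1}\Big(1+\sum_{1\leq j<k}\|\widehat{f_j}\|_{L^1}\Big)^{-1}.
$$
Call the resulting functions $\chi_k$ and $f_k$.

The functions $\widehat{\chi_k}$ converge uniformly. By L\'evy's continuity theorem, the measures $\chi_k\,dx$ converge weakly to a measure $\mu$. It is supported in the ball, and its mass is at least $1-\sum_k\beta_k\geq1/2$. For each $k$,
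$$
\|\mu\|_{t_k}\leq\|\chi_k\|_{t_k}+\sum_{j>k}\|\chi_j-\chi_{j-1}\|_{t_j}<\infty.
$$
Hence $\|\mu\|_t<\infty$ for all $t<s$.

For $j>k$, Fourier inversion gives
$$
\Big|\int(1-f_k)(\chi_j-\chi_{j-1})\Big|\leq(1+\|\widehat{f_k}\|_{L^1})\beta_j\leq2^{-j-1}.
$$
Therefore
$$
\mu(\RR^d\setminus V_k)\leq\int(1-f_k)\,d\mu\leq\beta_k+\sum_{j>k}2^{-j-1}\leq2^{-k}.
$$
By the Borel--Cantelli lemma, $\mu$-almost every point lies in $V_k$ for all large $k$. Such a point lies in every $U_k$. Dividing $\mu$ by its mass completes the proof. \qed

\section{Proofs of Theorems \ref{thm-primes}, \ref{thm-dense}, and \ref{thm-psi}}\label{sec-deduce}

\begin{proof}[Proof of Theorem \ref{thm-dense}]
Put $s=2d/(1+\tau)$. For each $q$, only $O(|q|^d)$ fractions $a/q$ lie in a given bounded set. The series $\sum_{q\neq0}|q|^{d-(1+\tau)u}$ converges when $u>s$. So the natural cover shows that, for any set of pairs $A$,
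\begin{equation}\label{upper}
\dim_H E(A,\tau)\leq s.
\end{equation}
For $k\in\NN$, define
\begin{equation}\label{def-U}
U_k=\bigcup_{(a,q)\in A,\ |q|\geq k}\{x:|x-a/q|<|q|^{-1-\tau}\}.
\end{equation}
These sets are open, and $\bigcap_kU_k\subseteq E(A,\tau)$.

Fix $k$ and $0<t<s$. Choose $0<\gamma\leq1$ with $\gamma+(1+\tau)t/2<d$. Put
$$
Q=\{q\in\cQ:k\leq|q|\leq M\},\qquad r=\tfrac12M^{-1-\tau}.
$$
Since $\cQ(M)=M^{d-o(1)}$, the triple $(M,Q,r)$ is admissible for all large $M$. Every $(a,q)\in A$ with $q\in Q$ and $a/q\in I$ satisfies \eqref{good} for $U=U_k$. Only finitely many pairs have $|q|<k$ and $a/q\in I$. Thus \eqref{dense} gives the hypothesis of Lemma \ref{lem-criterion} with constant $\kappa/2$, and $U_k$ is $t$-thick.

Theorem \ref{thm-thick} now supplies the measure, and \eqref{upper} gives the Salem property. For a countable intersection, apply Theorem \ref{thm-thick} to the affine images of all the corresponding sets $U_k$.
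\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-primes}]
It suffices to show that $\cP\times\cP$ is locally dense in itself. Given a cube $I$, let
$$
V=\{(y,z)\in\RR^d\times\RR^d : N(z)\neq0,\ |z|<1,\ y/z\in\operatorname{int}I\}.
$$
This is a bounded open set of measure $c|I|$, where $c=\int_{|z|<1}|N(z)|\,dz>0$. It contains a finite disjoint union of products of cubes with at least half that measure.

Apply \eqref{pnt} to both factors of each product. For large $M$, at least $\frac13c\,c_K^2|I|M^{2d}(\ln M)^{-2}$ pairs of prime elements lie in $MV$. Each such pair $(a,q)$ has $|q|\leq M$ and $a/q\in I$. Since $\cP(M)\lesssim M^d/\ln M$, this proves \eqref{dense}.
\end{proof}

For upper bounds on Fourier dimension, we use a standard estimate.

\begin{lemma}\label{lem-tent}
Let $\mu$ be a probability measure on $\RR$. If $0<t\leq1$, $n\in\NN$, and $0<w\leq1/4$, then
$$
\mu\{x:\dist(nx,\ZZ)\leq w\}\lesssim w+\|\mu\|_t(w/n)^{t/2}.
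$$
\end{lemma}

\begin{proof}
The periodic function $h(u)=\max\{0,2-\dist(u,\ZZ)/w\}$ is at least $1$ where $\dist(u,\ZZ)\leq w$. Its Fourier coefficients satisfy $|\widehat h(\ell)|\lesssim\min\{w,w^{-1}\ell^{-2}\}$. Integrate the Fourier series of $h(nx)$ against $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-psi}]
Write $\alpha=\alpha(\Psi)$. For $1/2<u<1$, Young's inequality gives $\Psi(q)^u\leq q\Psi(q)+q^{-u/(1-u)}$. Hence $\alpha\leq1/2$.

Suppose $2\alpha<t\leq1$, and let $\mu$ be a probability measure with $\|\mu\|_t<\infty$. For large $q$, Lemma \ref{lem-tent} shows that the points within $\Psi(q)$ of $q^{-1}\ZZ$ have $\mu$-measure $O(q\Psi(q)+\Psi(q)^{t/2})$. This is summable in $q$, so $\mu$ gives our set measure zero. The Fourier dimension is therefore at most $2\alpha$.

Now suppose $0<t<2\alpha$. Choose $u$ with $t/2<u<\alpha$, and put $\gamma=(u-t/2)/2$. When $M$ and $1/r$ are powers of $2$, let
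$$
Q(M,r)=\{q\in\NN: M/2<q\leq M,\ r<\Psi(q)\leq2r\}.
$$
For large $M$, this set is empty unless $r\leq1/M$, because $q\Psi(q)\to0$. If $M$ is large and $(M,Q(M,r),r)$ is admissible for no $r$, then
$$
\sum_{M/2<q\leq M}\Psi(q)^u\lesssim M^\gamma\sum_{r\leq1/M}r^{u-t/2}\lesssim M^{-\gamma}.
$$
Since $\sum_q\Psi(q)^u=\infty$, there must be admissible triples of this form with $M$ arbitrarily large.

Fix an interval $I$. By \eqref{pnt}, for large $M$ and each $q\in(M/2,M]$, there are $\gtrsim|I|\,\cP(M)$ elements $p\in\cP$ with $p/q\in I$. The implied constant is absolute. Lemma \ref{lem-criterion} therefore shows that each of the sets
$$
\bigcup_{p\in\cP,\ q\geq k}\{x:|x-p/q|<\Psi(q)\},\qquad k\in\NN,
$$
is $t$-thick. Theorem \ref{thm-thick} gives the lower bound $2\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm-test}}\label{sec-test}

\subsection{The Divergent Case}

Here the proportion of mass gained in one step tends to zero, so we must control the growth of the scales. By \eqref{upper} and Theorem \ref{thm-thick}, it suffices to show that each set $U_k$ in \eqref{def-U} is $t$-thick for $0<t<2/(1+\tau)$. We may assume $\eta\leq1$.

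Choose $\gamma$ and $r$ as in the proof of Theorem \ref{thm-dense}. Let $G_M$ be the function \eqref{def-G} with $\cR=\ZZ$, $\nu=1$, and $Q=\{q\in\NN:k\leq q\leq M\}$. In this case $Z_0$ is comparable to $M^2$. Write $G_M=G_M'+G_M''$, where
$$
G_M'(x)=\frac1{Z_0}\sum_{(a,q)\in A,\ q\in Q}\phi_r(x-a/q).
$$
Both parts are smooth and non-negative, and $G_M'$ vanishes outside $U_k$. Moreover $\|G_M''\|_{C^3}\lesssim r^{-4}$. So, with $b=5(1+\tau)$ and $M$ large, multiplication by $G_M''$ increases the $C^3$ norm by a factor of at most $M^b$.

Fix a non-zero $\chi\in\cD$, and put $\theta=\min\{\gamma,\eta\}/4$. Take $M_1$ large, with $\|\chi\|_{C^3}\leq M_1^\theta$. Define
$$
M_{j+1}=M_j^{1+b/\theta},\qquad
\rho_0=\chi,\qquad
\sigma_j=\rho_{j-1}G_{M_j}',\qquad
\rho_j=\rho_{j-1}G_{M_j}''.
$$
By induction, $\|\rho_{j-1}\|_{C^3}\leq M_j^\theta$. In what follows, implied constants may depend on $\chi$ but not on $j$ or $M_1$. All of these functions are supported in $\supp\chi$, so $\|\rho_{j-1}\|_*\lesssim M_j^\theta$. Lemma \ref{lem-G} gives
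\begin{equation}\label{step-1}
\|\sigma_j+\rho_j-\rho_{j-1}\|_t\lesssim M_j^{\theta-\gamma/2}\leq M_j^{-\theta}.
\end{equation}

To bound $\int\sigma_j$ from below, partition $\RR$ into intervals $I$ of length $M_j^{-\eta}$, and keep those that meet $\supp\chi$. The function $\rho_{j-1}$ varies by $O(M_j^{\theta-\eta})$ on the $r$-neighbourhood of each $I$. Each $I$ contains $a/q$ for at least $c\,\delta(M_j)|I|M_j^2$ pairs $(a,q)\in A$ with $q\leq M_j$. In total, only $O(1)$ of these pairs have $q<k$. It follows that, for a constant $0<c'\leq1$,
\begin{equation}\label{step-2}
\int\sigma_j\geq c'\delta(M_j)\int\rho_{j-1}-O(M_j^{-\theta}).
\end{equation}
Combining \eqref{step-1} and \eqref{step-2},
$$
\int\rho_j\leq(1-c'\delta(M_j))\int\rho_{j-1}+O(M_j^{-\theta}).
$$

Since $\delta$ is non-increasing, the integral in \eqref{test} over $[M_j,M_{j+1}]$ is at most $\delta(M_j)\ln(1+b/\theta)$. Hence $\sum_j\delta(M_j)=\infty$. Also $\sum_jM_j^{-\theta}\lesssim M_1^{-\theta}$. So $\int\rho_T\lesssim M_1^{-\theta}$ for some $T$.

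Put $\widetilde\chi=\sigma_1+\cdots+\sigma_T+\rho_T$. Summing \eqref{step-1} gives $\|\widetilde\chi-\chi\|_t\lesssim M_1^{-\theta}$. Furthermore,
$$
\int_{U_k}\widetilde\chi\geq\int\widetilde\chi-\int\rho_T\geq\int\chi-O(M_1^{-\theta}).
$$
Since $M_1$ can be taken arbitrarily large, $U_k$ is $t$-thick.

\subsection{The Convergent Case}

Put $n_j=2^{3^{j-1}}$. Given numbers $w_j\in[j^{-2},1]$ for $j\geq3$, define
\begin{equation}\label{def-A}
A=\bigcup_{j\geq3}\{(a,q)\in\ZZ\times\NN : 2^{3^j}\leq q<2^{3^{j+1}},\ \dist(n_ja/q,\ZZ)\leq w_j\}.
\end{equation}
For $q$ in the $j$th range, we have $q^{1/9}<n_j\leq q^{1/3}$.

Let $M$ be large, let $|I|\geq M^{-1/10}$, and let $q\in(M/2,M]$ lie in the $j$th range. Then $I$ contains $\gtrsim|I|n_j$ disjoint intervals of length $w_j/n_j$ on which $\dist(n_jx,\ZZ)\leq w_j$. Each contains $\gtrsim qw_j/n_j$ points of $q^{-1}\ZZ$. Thus
\begin{equation}\label{count-A}
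\#\{a:(a,q)\in A,\ a/q\in I\}\gtrsim w_j|I|M.
\end{equation}
Since $n_jq^{-2}\leq1/q<w_j$, we also have, for every $\tau\geq1$,
\begin{equation}\label{trap}
E(A,\tau)\subseteq\{x:\dist(n_jx,\ZZ)<2w_j\text{ for infinitely many }j\}.
\end{equation}

Now suppose the integral in \eqref{test} converges. Take $w_j=\max\{\delta(2^{3^j}),j^{-2}\}$. Monotonicity of $\delta$ gives $\sum_jw_j<\infty$. It also gives $w_j\geq\delta(M)$ in \eqref{count-A}, so $A$ is $\delta$-dense.

Let $\mu$ be a probability measure with $\|\mu\|_t<\infty$ for some $0<t\leq1$. By Lemma \ref{lem-tent}, the $j$th condition in \eqref{trap} holds on a set of $\mu$-measure $O(w_j+n_j^{-t/2})$. This is summable, so $\mu(E(A,\tau))=0$. Hence $\dim_FE(A,\tau)=0$. \qed

\section{Compactly Supported Measures}\label{sec-compact}

In Kaufman's construction, the measure is supported on a compact subset of the set in question. We close by showing that no such construction can prove Theorem \ref{thm-dense}. Sets on which the two definitions of Fourier dimension disagree were constructed in \cite{EPS}.

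\begin{prop}
There is a locally dense set $A\subseteq\ZZ\times\NN$ such that, for all $\tau\geq1$ and $t>0$, no probability measure $\mu$ with $\|\mu\|_t<\infty$ has compact support contained in $E(A,\tau)$.
\end{prop}

\begin{proof}
Take \eqref{def-A} with $w_j=1/8$. By \eqref{count-A}, $A$ is locally dense. Suppose such a measure $\mu$ exists.

Let $h\geq0$ be smooth and $1$-periodic with mean $1$, and let it vanish where $\dist(u,\ZZ)<1/4$. Put $H=\sum_\ell|\widehat h(\ell)|(1+|\ell|)^{t/2}$. For a large $j_0$, define $\mu_{j_0-1}=\mu$ and $d\mu_j=h(n_jx)\,d\mu_{j-1}$ for $j\geq j_0$. Then
$$
\widehat{\mu_j}(\xi)=\sum_\ell\widehat h(\ell)\,\widehat{\mu_{j-1}}(\xi-\ell n_j),
$$
so $\|\mu_j\|_t\leq Hn_j^{t/2}\|\mu_{j-1}\|_t$. Since $\prod_{i<j}n_i\leq n_j^{1/2}$, we get
$$
|\widehat{\mu_j}(0)-\widehat{\mu_{j-1}}(0)|\leq Hn_j^{-t/2}\|\mu_{j-1}\|_t\leq H^jn_j^{-t/4}\|\mu\|_t.
$$
For large $j_0$, the sum of these bounds over $j\geq j_0$ is less than $1$. So every $\mu_j$ is non-zero.

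The supports of the $\mu_j$ are nested non-empty compact subsets of $E(A,\tau)$, and hence have a common point $x$. This point satisfies $\dist(n_jx,\ZZ)\geq1/4$ for all $j\geq j_0$, contradicting \eqref{trap}.
\end{proof}

\end{document}
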